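\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{array}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb C}
\newcommand{\mN}{\mathbb N}
\newcommand{\mP}{\mathbb P}
\newcommand{\gog}{\mathfrak g}
\newcommand{\gok}{\mathfrak k}
\newcommand{\gop}{\mathfrak p}
\newcommand{\got}{\mathfrak t}
\newcommand{\gov}{\mathfrak v}
\newcommand{\calC}{\mathcal C}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calV}{\mathcal V}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfF}{\mathsf F}
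\newcommand{\sfG}{\mathsf G}
\newcommand{\Sym}{\mathsf S}
\newcommand{\Ext}{\mathsf\Lambda}
\newcommand{\gra}{\alpha}
\newcommand{\gro}{\omega}
\newcommand{\ol}{\overline}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Normality of spherical nilpotent orbit closures]
{Normality of spherical nilpotent orbit\\closures via Bott's theorem:\\exceptional symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Given a complex symmetric pair $(\gog,\gok)$ with $\gog$ simple of exceptional type, Bravi and Gandini proved that exactly one spherical nilpotent orbit in the isotropy representation has a nonnormal closure, and that it occurs in type $\sfG_2$. We give a short proof of this theorem, which uses only a Koszul complex, Bott's theorem and the Kostant--Dynkin diagrams of the orbits.
\end{abstract}

\maketitle

\section*{Introduction}

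Let $G$ be a simple complex algebraic group of exceptional type, and let $\gog=\gok\oplus\gop$ be the decomposition of its Lie algebra under an involution of $G$. As in \cite{BCG}, the fixed point subgroup $K$ is assumed to be connected, which is automatic if $G$ is simply connected. A $K$-orbit in $\gop$ is spherical if a Borel subgroup of $K$ has a dense orbit in it.

Bravi and Gandini \cite[Theorem~3.1]{BG} showed that the closure of a spherical nilpotent $K$-orbit in $\gop$ is normal, with a single exception in type $\sfG_2$. Their proof attaches a wonderful variety to each orbit and determines its Luna spherical system. It then shows that the multiplication of sections of globally generated line bundles on this variety is surjective, by reduction to \cite{CM}, \cite{BGM}, \cite{BCG} and four further cases.

Here we reprove their theorem (Theorem~\ref{teo:normal}) without the theory of spherical varieties. Every nilpotent orbit closure is the image of a homogeneous vector bundle $K\times_B\gov$, where $\gov\subset\gop$ is the part on which the characteristic $h$ of the orbit has eigenvalues at least $2$. The highest weights occurring in the functions of degree $n$ on this bundle take a value at least $2n$ on $h$. On the other hand, a Koszul complex shows that a generator of degree $n>0$ of these functions, as a module over $\mC[\gop]$, must have a value smaller than $2n$, provided that an elementary inequality holds on the Weyl group orbit of $h$. There are then no such generators, and the closure is normal. The inequality is easy for the spherical orbits, because the eigenvalues of $h$ on $\gop$ are at most $3$ and the $3$-eigenspace is very small.

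Besides Bott's theorem and the existence of normal triples, we rely only on King's list of the spherical orbits \cite{Ki}, which is the starting point of \cite{BG} as well. We also get a multiplicity formula for the regular functions. The multiplication theorem of \cite{BG} and the generators of the weight semigroups computed there are neither used nor reproved.

The tools are classical. The bundle goes back to Kempf \cite{Ke} and Hesselink \cite{He79}, see also \cite{Re} for the graded setting, and when $h$ has no eigenvalue greater than $2$ on $\gop$ the normality already follows from Kempf's theorem on completely reducible bundles. Koszul complexes have been combined with Bott's theorem to study nilpotent varieties by Hesselink \cite{He76}, Broer \cite{Br} and Sommers \cite{So}. This is also the geometric technique of \cite[Chapter~5]{We}, applied to orbit closures in graded exceptional Lie algebras by Kra\'skiewicz and Weyman \cite{KW}. Estimates of the weights of such complexes against a cocharacter appear, for other purposes, in \cite{SV}. What we add is the comparison with the threshold $2n$, which makes it unnecessary to compute the cohomology of the terms of the complex, and the resulting inequality.

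In Section~\ref{s:1} we reduce normality to the inequality. In Section~\ref{s:2} we verify the inequality. In Section~\ref{s:3} we conclude the proof and treat the orbit in type $\sfG_2$. Appendix~\ref{A} contains the diagrams of the orbits.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A normality criterion}\label{s:1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a maximal torus $T$ and a Borel subgroup $B\supset T$ of $K$, the roots of $B$ being the positive ones. We write $\gra_i$ for the simple roots of $K$, $\gro_i$ for the fundamental weights, $W$ for the Weyl group, $\rho$ for the half sum of the positive roots, and $V(\lambda)$ for the simple module of highest weight $\lambda$. Weights of a module are always counted with multiplicity.

Let $e\in\gop$ be a nonzero nilpotent element. By \cite{KR} it belongs to an $\mathfrak{sl}(2)$-triple $\{e,h,f\}$ with $h\in\gok$ and $f\in\gop$. After conjugation by $K$ we may assume that $h\in\got$ and $\gra_i(h)\in\mN$ for all $i$. These integers are the labels of the Kostant--Dynkin diagram of $Ke$. Let $\gok(i)$ and $\gop(i)$ be the eigenspaces of $\mathrm{ad}(h)$ of eigenvalue $i$, and set
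\[
\gov=\bigoplus_{i\geq2}\gop(i).
\]
This subspace is stable under the parabolic subgroup $Q\supset B$ with Lie algebra $\bigoplus_{i\geq0}\gok(i)$. By $\mathfrak{sl}(2)$-theory $[\gok(i),e]=\gop(i+2)$ for $i\geq0$, so $Qe$ is dense in $\gov$. Since $K/B$ is complete, it follows that
\[
\pi\colon K\times_B\gov\longrightarrow\gop,\qquad [k,v]\longmapsto kv,
\]
is a proper morphism with image $K\gov=\ol{Ke}$.

For $w\in W$ define
\[
a(w)=\sum_{\nu}\max\{\nu(wh)-2,\,0\},\qquad r(w)=\rho(h-wh),
\]
where $\nu$ runs over the weights of $\gop/\gov$, that is, over the weights of $\gop$ with $\nu(h)\leq1$. Both numbers depend only on $wh$. As $h$ is dominant with integral labels, we have
\begin{equation}\label{eq:m}
h-wh=\sum_i m_i\gra_i^\vee\quad\text{with }m_i\in\mN,\qquad r(w)=\sum_i m_i.
\end{equation}
The condition we are interested in is
\begin{equation}\tag{$*$}\label{star}
a(w)<r(w)\qquad\text{for all $w\in W$ such that $wh\neq h$.}
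\end{equation}

Let $\calV$ and $\calN$ be the homogeneous vector bundles on $K/B$ with fibers $\gov$ and $\gop/\gov$. Cohomology is always taken on $K/B$. In particular
\[
\mC[K\times_B\gov]=\bigoplus_{n\geq0}H^0(\Sym^n\calV^*).
\]

\begin{proposition}\label{prop:criterion}
If \eqref{star} holds, then $\pi^*\colon\mC[\gop]\to\mC[K\times_B\gov]$ is surjective and $H^i(\Sym^n\calV^*)=0$ for all $i>0$ and $n\geq0$. In particular, $\ol{Ke}$ is normal.
\end{proposition}

We will use Bott's theorem \cite{Bo} in the following form. Let $\mu$ be a character of $B$. If $\mu+\rho=w(\lambda+\rho)$ with $w\in W$ and $\lambda$ dominant, then the cohomology of the line bundle $K\times_B\mC_{-\mu}$ is $V(\lambda)^*$, concentrated in degree $\ell(w)$. Otherwise it is zero.

\begin{lemma}\label{lem:levels}
Let $\lambda$ be a dominant weight, and let $n\geq1$ and $i\geq0$.
\begin{itemize}
\item[i)] If $V(\lambda)^*$ occurs in $H^i(\Sym^n\calV^*)$, then $\lambda(h)\geq2n$.
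\item[ii)] If $V(\lambda)^*$ occurs in $H^i(\Ext^n\calN^*)$ and \eqref{star} holds, then $\lambda(h)<2n$.
\end{itemize}
\end{lemma}

\begin{proof}
Both bundles are filtered by homogeneous line bundles. By Bott's theorem we have $\mu+\rho=w(\lambda+\rho)$ for some $w\in W$, where $\mu$ is a weight of $\Sym^n\gov$ in the first case and of $\Ext^n(\gop/\gov)$ in the second.

i) Since $\lambda+\rho$ and $h$ are dominant,
\[
(\mu+\rho)(h)=(\lambda+\rho)(w^{-1}h)\leq(\lambda+\rho)(h).
\]
Hence $\lambda(h)\geq\mu(h)\geq2n$.

ii) Here $\mu=\nu_1+\ldots+\nu_n$, where the $\nu_j$ are the weights of $n$ distinct vectors in a weight basis of $\gop/\gov$. From $(\mu+\rho)(wh)=(\lambda+\rho)(h)$ we get
\[
\lambda(h)-2n=\sum_{j=1}^n\big(\nu_j(wh)-2\big)-r(w).
\]
If $wh=h$, the right hand side is at most $-n$. If $wh\neq h$, it is at most $a(w)-r(w)$, which is negative by \eqref{star}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
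Let $n\geq1$ and put $\calC_j=\Ext^j\gop^*\otimes\Sym^{n-j}\calV^*$. The exact sequence $0\to\calN^*\to\gop^*\otimes\calO_{K/B}\to\calV^*\to0$ gives the equivariant Koszul complex
\[
0\longrightarrow\Ext^n\calN^*\longrightarrow\calC_n\longrightarrow\cdots\longrightarrow\calC_1\longrightarrow\calC_0\longrightarrow0 .
\]
It is exact: after a local splitting, $\Ext\gop^*\otimes\Sym\calV^*$ is the tensor product of $\Ext\calN^*$ with the complex $\Ext\calV^*\otimes\Sym\calV^*$, which resolves $\calO_{K/B}$. Break it into short exact sequences
\[
0\longrightarrow\calZ_j\longrightarrow\calC_j\longrightarrow\calZ_{j-1}\longrightarrow0\qquad(1\leq j\leq n),
\]
where $\calZ_0=\calC_0=\Sym^n\calV^*$ and $\calZ_n=\Ext^n\calN^*$.

We argue by descending induction on $i$, starting from $\dim K/B$. Let $i\geq0$, and assume that $H^k(\Sym^m\calV^*)=0$ for all $k>i$ and all $m$. Then $H^{i+j}(\calC_{j+1})=0$ for $1\leq j<n$. So the cokernel $M$ of the multiplication
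\[
H^i(\calC_1)=\gop^*\otimes H^i(\Sym^{n-1}\calV^*)\longrightarrow H^i(\Sym^n\calV^*)
\]
fits in a chain of injective connecting maps
\[
M\hookrightarrow H^{i+1}(\calZ_1)\hookrightarrow H^{i+2}(\calZ_2)\hookrightarrow\cdots\hookrightarrow H^{i+n}(\Ext^n\calN^*).
\]
By Lemma~\ref{lem:levels}, a simple summand $V(\lambda)^*$ of $M$ would satisfy both $\lambda(h)\geq2n$ and $\lambda(h)<2n$. Thus $M=0$.

As this holds for all $n\geq1$, the $\mC[\gop]$-module $\bigoplus_nH^i(\Sym^n\calV^*)$ is generated by $H^i(\calO_{K/B})$. If $i>0$ the module is therefore zero, and the induction goes on. If $i=0$ it is generated by the constants, so $\pi^*$ is surjective.

Consequently $\mC[\ol{Ke}]\simeq\mC[K\times_B\gov]$. This is an integrally closed domain, because $K\times_B\gov$ is smooth and irreducible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The inequality}\label{s:2}
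%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $Ke$ is spherical, so its diagram appears in Table~\ref{tab:list} of Appendix~\ref{A}. The goal of this section is the following.

\begin{proposition}\label{prop:inequality}
Condition \eqref{star} holds for every nonzero spherical nilpotent orbit of an exceptional symmetric pair, other than the orbit with diagram $(1;3)$ in type $\sfG_2$.
\end{proposition}

\subsection{General reductions}\label{ss:reductions}

By Table~\ref{tab:list}, the largest eigenvalue of $h$ on $\gop$ is $2$ or $3$. The weights of $\gop$ with value $3$ on $wh$ are the $w\nu$, with $\nu$ a weight of $\gop(3)$. Therefore
\begin{equation}\label{eq:a}
a(w)=\#\{\text{weights $\nu$ of $\gop(3)$ such that $(w\nu)(h)\leq1$}\}.
\end{equation}
Since $r(w)\geq1$ whenever $wh\neq h$, there is nothing to prove if $\gop(3)=0$.

We are left with the eighteen diagrams in the last column of Table~\ref{tab:list}, type $\sfG_2$ being excluded. For each of them, $\gop(3)$ is the top eigenspace of a single simple summand of $\gop$. So it is a simple $\gok(0)$-module, with the same highest weight as that summand, and the simple roots of $\gok(0)$ are those with label $0$. There are two possibilities.
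\begin{itemize}
\item[(\textbf{A})] The highest weight is orthogonal to all simple roots with label $0$. Then $\dim\gop(3)=1$. This happens for eleven diagrams.
\item[(\textbf{B})] The diagram is one of the seven in Table~\ref{tab:seven}. There we list the weights of $\gop(3)$, obtained from the highest one by subtracting simple roots with label $0$, and their sum $\chi$. Weights are written up to characters of $K$.
\end{itemize}

\begin{table}[ht]
\caption{The orbits with $\dim\gop(3)>1$}\label{tab:seven}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
$K$ & diagram & weights of $\gop(3)$ & $\chi$\\
\hline
$\sfD_5\times\mC^\times$ & $(11010;-2)$ & $\gro_5,\ \ \gro_3-\gro_5,\ \ \gro_2-\gro_3+\gro_4$ & $\gro_2+\gro_4$\\
 & $(11001;-3)$ & $\gro_4,\ \ \gro_3-\gro_4,\ \ \gro_2-\gro_3+\gro_5$ & $\gro_2+\gro_5$\\
$\sfA_7$ & $(1100100)$ & $\gro_4,\ \ \gro_3-\gro_4+\gro_5,\ \ \gro_2-\gro_3+\gro_5$ & $\gro_2+2\gro_5$\\
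 & $(0010011)$ & $\gro_4,\ \ \gro_3-\gro_4+\gro_5,\ \ \gro_3-\gro_5+\gro_6$ & $2\gro_3+\gro_6$\\
$\sfE_6\times\mC^\times$ & $(010010;-2)$ & $\gro_1,\ \ \gro_3-\gro_1,\ \ \gro_4-\gro_3,\ \ \gro_2-\gro_4+\gro_5$ & $\gro_2+\gro_5$\\
 & $(011000;-3)$ & $\gro_6,\ \ \gro_5-\gro_6,\ \ \gro_4-\gro_5,\ \ \gro_2+\gro_3-\gro_4$ & $\gro_2+\gro_3$\\
$\sfD_8$ & $(10001000)$ & $\gro_7,\ \ \gro_6-\gro_7,\ \ \gro_5-\gro_6+\gro_8,\ \ \gro_5-\gro_8$ & $2\gro_5$
\end{tabular}
\end{table}

In both cases, every weight $\nu$ of $\gop(3)$ satisfies
\begin{equation}\label{eq:small}
\nu(\gra^\vee)\leq1\qquad\text{for every simple root $\gra$ of $K$.}
\end{equation}
In case (\textbf{A}) this is read off the highest weights in Table~\ref{tab:list}, and it is here that type $\sfG_2$ has to be excluded. In case (\textbf{B}) it is read off Table~\ref{tab:seven}.

\begin{lemma}\label{lem:reflection}
Suppose that $h-wh=m\gra^\vee$, with $\gra$ a simple root and $m>0$. If $m=1$ or $\gra(h)=1$, then $a(w)=0$.
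\end{lemma}

\begin{proof}
Since $h$ and $wh$ have the same length, $m=\gra(h)$. Thus $\gra(h)=1$ and $wh=s_\gra h$, and we may take $w=s_\gra$. If $\nu$ is a weight of $\gop(3)$, then $(s_\gra\nu)(h)=3-\nu(\gra^\vee)\geq2$ by \eqref{eq:small}. The claim follows from \eqref{eq:a}.
\end{proof}

Suppose now that \eqref{star} fails, and fix $w\in W$ with
\[
a(w)\geq r(w)\geq1.
\]
We show that in both cases Lemma~\ref{lem:reflection} applies to $w$. This gives $a(w)=0$, a contradiction.

\subsection{Case A}

By \eqref{eq:a} we have $a(w)\leq1$. Hence $r(w)=1$, and by \eqref{eq:m} the difference $h-wh$ is a simple coroot.

\subsection{Case B}

The root system of $K$ is simply laced, so we can identify $\got$ with $\got^*$ by a $W$-invariant scalar product in such a way that $\gra_i^\vee=\gra_i$. By Table~\ref{tab:seven}, up to $W$-fixed vectors we have
\[
h=\sum_{j\in J}\gro_j,\qquad \chi=\sum_{j\in J}c_j\gro_j,
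\]
where $J$ is the set of nodes with label $1$, all the $c_j$ are at most $2$, and $c_j=2$ for at most one $j$. Put $t_j=(\gro_j-w\gro_j,h)$. Since $\gro_j-w\gro_j$ is a sum of simple roots, $t_j\geq0$.

The number $(\chi-w\chi,h)$ is the sum of the integers $3-(w\nu)(h)$ over the weights $\nu$ of $\gop(3)$. These integers are nonnegative, and by \eqref{eq:a} exactly $a(w)$ of them are at least $2$. With the notation of \eqref{eq:m}, we get
\[
2a(w)\leq\sum_{j\in J}c_jt_j\leq2\sum_{j\in J}t_j=2(h-wh,h)=2\sum_{j\in J}m_j\leq2r(w).
\]
As $a(w)\geq r(w)$, equality holds throughout. So $m_i=0$ for all $i\notin J$, and $t_j=0$ for all $j\in J$ with $c_j<2$. For such a $j$, since $h-\gro_j$ is dominant,
\[
|\gro_j-w\gro_j|^2=2(\gro_j-w\gro_j,\gro_j)\leq2t_j=0.
\]
Hence $w\gro_j=\gro_j$, and $m_j=(h-wh,\gro_j)=0$.

It follows that only one $m_j$ is nonzero, and that $j\in J$. In other words $h-wh=m_j\gra_j^\vee$ with $\gra_j(h)=1$, as required. This completes the proof of Proposition~\ref{prop:inequality}. \qed

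%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Normality and multiplicities}\label{s:3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}[Bravi--Gandini]\label{teo:normal}
In an exceptional symmetric pair $(\gog,\gok)$, the closure of a spherical nilpotent $K$-orbit in $\gop$ fails to be normal precisely when $(\gog,\gok)=(\sfG_2,\sfA_1\times\sfA_1)$ and the orbit has Kostant--Dynkin diagram $(1;3)$.
\end{theorem}

\begin{proof}
The zero orbit is a point. The other orbit closures, apart from the one singled out in the statement, are normal by Propositions~\ref{prop:criterion} and~\ref{prop:inequality}.

Consider the orbit $(1;3)$ in type $\sfG_2$. Up to isogeny $K=\mathrm{SL}(2)\times\mathrm{SL}(2)$, and $\gop=\Sym^3\mC^2\otimes\mC^2$. Let $x,y$ and $x',y'$ be weight bases of the two standard representations, with $x$ and $x'$ of highest weight. The eigenvalues of $h$ on $x,y,x',y'$ are $\frac12,-\frac12,\frac32,-\frac32$. Hence $\gov$ is spanned by $x^3\otimes x'$ and $x^2y\otimes x'$, of weights $3\gro+\gro'$ and $\gro+\gro'$.

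The fiber of $\calV$ over a point $([u],[u'])$ of $K/B=\mP^1\times\mP^1$ consists of the tensors $u^2v\otimes u'$ with $v\in\mC^2$. A nonzero tensor of this form determines $[u]$ and $[u']$. So the proper morphism $\pi$ is birational onto $\ol{Ke}$, and $\mC[K\times_B\gov]$ is the coordinate ring of the normalization of $\ol{Ke}$.

All the weights of $\Sym^n\gov$ are dominant, so by Bott's theorem $\Sym^n\calV^*$ has no higher cohomology and
\[
H^0(\Sym^n\calV^*)\simeq\bigoplus_{i=0}^nV\big((n+2i)\gro+n\gro'\big)^*.
\]
For $n=1$ this space has dimension $12$, whereas $\dim\gop^*=8$. Therefore $\pi^*$ is not surjective, and $\ol{Ke}$ is not normal.
\end{proof}

\begin{remark}
For every nonzero spherical orbit we have shown that $\Sym^n\calV^*$ has no higher cohomology, and that $H^0(\Sym^n\calV^*)$ is the component of degree $n$ in the coordinate ring of the normalization of $\ol{Ke}$. Taking Euler characteristics, the multiplicity of $V(\lambda)^*$ in this component equals
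\[
\sum_{w\in W}(-1)^{\ell(w)}\dim\,(\Sym^n\gov)_{w(\lambda+\rho)-\rho}.
\]
This is the analogue of Hesselink's formula for the nilpotent cone \cite{He80}.
\end{remark}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Diagrams of the spherical nilpotent orbits}\label{A}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By King's classification \cite{Ki}, which rests on the tables of \cite{D88a,D88b}, the nonzero spherical nilpotent $K$-orbits in $\gop$ for the twelve exceptional pairs are exactly those whose diagrams appear in Table~\ref{tab:list}. We follow the conventions of the list in \cite[Appendix~A]{BG}.

A diagram records the values on $h$ of the simple roots of $K$, in Bourbaki's order. The label of an extra factor $\sfA_1$, whose fundamental weight is denoted by $\gro'$, comes after a semicolon.

For the two Hermitian pairs, $K$ is a standard Levi subgroup of $G$, and the entry after the semicolon is $\beta(h)$, where $\beta$ is the simple root of $G$ which is not a root of $K$. In these cases $\gop$ has two simple summands, whose highest weights are the highest root of $G$ and $-\beta$. For the other pairs $\gop$ is simple.

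The second column gives the highest weights of $\gop$, first in terms of the fundamental weights of $K$ and then by their coefficients on the roots just described. The largest eigenvalue of $h$ on a summand of $\gop$ is thus the dot product of this row of coefficients with the diagram. The diagrams are sorted according to the largest eigenvalue on $\gop$, called the $\gop$-height. The seven diagrams of Table~\ref{tab:seven} are marked with a dagger.

\begin{table}[ht]
\caption{The nonzero spherical nilpotent orbits}\label{tab:list}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|>{\raggedright\arraybackslash}p{3.4cm}|>{\raggedright\arraybackslash}p{4.2cm}|>{\raggedright\arraybackslash}p{2cm}}
$G/K$ & highest weights of $\gop$ & $\gop$-height $2$ & $\gop$-height $3$\\
\hline
$\sfE_6/\sfC_4$
 & $\gro_4$: $(1,2,3,2)$
 & $(0001)$, $(0100)$
 & $(1001)$\\
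\hline
$\sfE_6/\sfA_5\times\sfA_1$
 & $\gro_3+\gro'$: $\frac12(1,2,3,2,1;1)$
 & $(00100;1)$, $(10001;2)$, $(01010;0)$
 & $(00100;3)$, $(10101;1)$\\
\hline
$\sfE_6/\sfD_5\times\mC^\times$
 & $\gro_5$: $(1,2,3,2,2;1)$\newline $\gro_4$: $(0,0,0,0,0;-1)$
 & $(00001;0)$, $(00010;-2)$, $(10000;1)$, $(10000;-2)$, $(00011;-2)$, $(02000;-2)$, $(40000;-2)$
 & $(11010;-2)^\dagger$, $(11001;-3)^\dagger$\\
\hline
$\sfE_6/\sfF_4$
 & $\gro_4$: $(1,2,3,2)$
 & $(0001)$
 & \\
\hline
$\sfE_7/\sfA_7$
 & $\gro_4$: $\frac12(1,2,3,4,3,2,1)$
 & $(0001000)$, $(0100010)$, $(0200000)$, $(0000020)$
 & $(1001001)$, $(1100100)^\dagger$, $(0010011)^\dagger$\\
\hline
$\sfE_7/\sfD_6\times\sfA_1$
 & $\gro_5+\gro'$: $\frac12(1,2,3,4,3,2;1)$
 & $(000010;1)$, $(010000;2)$, $(000100;0)$
 & $(000010;3)$, $(010010;1)$\\
\hline
$\sfE_7/\sfE_6\times\mC^\times$
 & $\gro_1$: $(2,2,3,4,3,2;1)$\newline $\gro_6$: $(0,0,0,0,0,0;-1)$
 & $(100000;0)$, $(000001;-2)$, $(000001;0)$, $(100000;-2)$, $(100001;-2)$, $(000000;2)$, $(000000;-2)$, $(000002;-2)$, $(200000;-2)$, $(020000;-2)$
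 & $(010010;-2)^\dagger$, $(011000;-3)^\dagger$\\
\hline
$\sfE_8/\sfD_8$
 & $\gro_7$: $\frac12(1,2,3,4,5,6,4,3)$
 & $(00000010)$, $(00010000)$
 & $(01000010)$, $(10001000)^\dagger$\\
\hline
$\sfE_8/\sfE_7\times\sfA_1$
 & $\gro_7+\gro'$: $\frac12(2,3,4,6,5,4,3;1)$
 & $(0000001;1)$, $(1000000;2)$, $(0000010;0)$
 & $(0000001;3)$, $(1000001;1)$\\
\hline
$\sfF_4/\sfC_3\times\sfA_1$
 & $\gro_3+\gro'$: $\frac12(2,4,3;1)$
 & $(001;1)$, $(100;2)$, $(010;0)$
 & $(001;3)$, $(101;1)$\\
\hline
$\sfF_4/\sfB_4$
 & $\gro_4$: $\frac12(1,2,3,4)$
 & $(0001)$, $(4000)$
 & \\
\hline
$\sfG_2/\sfA_1\times\sfA_1$
 & $3\gro+\gro'$: $\frac12(3;1)$
 & $(1;1)$
 & $(1;3)$
\end{tabular}
\end{table}

\end{document}
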